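# An elementary proof of the stability threshold for the Stokes model of tumor growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Cui proved that the spherical equilibrium of a tumor model with Stokes flow is exponentially stable, up to translation, above a critical surface tension, and unstable below it. We give a short proof of their theorem with the same hypotheses and function spaces. The only boundary regularity theory used is the scalar Schauder theorem for the Dirichlet problem in a ball. No elliptic systems theory, vector spherical harmonics, semigroup theory or abstract stability theorem is needed.

## 1. The theorem and what is new

The unknowns are a domain $\Omega(t)\subset\mathbb R^3$, a nutrient concentration $\sigma\ge0$, a velocity $v$ and a pressure $p$. With the viscosity and the external nutrient level scaled to $1$, they satisfy

$$
\begin{aligned}
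&\Delta\sigma=f(\sigma),\qquad \operatorname{div}v=g(\sigma),\qquad \operatorname{div}T(v,p)=0 &&\text{in }\Omega(t),\\
&\sigma=1,\qquad T(v,p)n=-\gamma\kappa n,\qquad V_n=v\cdot n&&\text{on }\partial\Omega(t),\\
&\textstyle\int_{\Omega(t)}v\,dx=0,\qquad \int_{\Omega(t)}v\times x\,dx=0 .
\end{aligned}\tag{1}
$$

Here $T(v,p)=\nabla v+\nabla v^{\mathsf T}-(p+\frac23\operatorname{div}v)I$, so $\operatorname{div}T=\Delta v-\nabla p+\frac13\nabla\operatorname{div}v$. Further, $n$ is the outer normal, $V_n$ is the normal velocity, $\kappa$ is the mean curvature (equal to $1$ on the unit sphere), and $\gamma>0$. We assume

$$f,g\in C^\infty[0,\infty),\qquad f'>0,\quad g'>0,\qquad f(0)=0,\qquad g(\sigma_c)=0\ \text{ for some }\sigma_c\in(0,1).$$

There is a unique radial stationary solution $(\sigma_s,v_s,p_s)$, on a ball $\{|x|<R_s\}$; see Section 4. Fix any smooth extensions of these three fields to $\mathbb R^3$. We describe nearby domains $\Omega_\rho$ by their boundaries $r=R_s+\rho$, where $r=|x|$. The stationary solution translated by $z$ is written $(\sigma_{[z]},v_{[z]},p_{[z]},\rho_{[z]})$.

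Let $h^{k+\theta}$ be the closure of the smooth functions in $C^{k+\theta}$. A *solution* is a classical solution for which $\rho$ is continuous into $h^{m+\theta}$ for $t\ge0$ and $C^1$ into $h^{m-1+\theta}$ for $t>0$.

**Theorem** (Wu–Cui [1, Theorem 1.1]). *Let $m\ge3$ be an integer and let $0<\theta<1$. There is $\gamma_*>0$, depending only on $f$ and $g$, with the following properties.*

*(i) If $\gamma>\gamma_*$, there are $\varepsilon,K,\omega>0$ such that every $\rho_0\in h^{m+\theta}$ with $\|\rho_0\|_{C^{m+\theta}}<\varepsilon$ is the initial value of a unique global solution of (1). For a unique $x_0\in\mathbb R^3$ and all $t\ge0$,*

$$
\begin{aligned}
&\|\sigma-\sigma_{[x_0]}\|_{C^{m+\theta}(\Omega(t))}+\|v-v_{[x_0]}\|_{C^{m-1+\theta}(\Omega(t))}+\|p-p_{[x_0]}\|_{C^{m-2+\theta}(\Omega(t))}\\
&\qquad+\|\rho(t)-\rho_{[x_0]}\|_{C^{m+\theta}}\le Ke^{-\omega t}\|\rho_0\|_{C^{m+\theta}} .
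\end{aligned}\tag{2}
$$

*(ii) If $0<\gamma<\gamma_*$, the stationary solution is unstable: solutions with arbitrarily small initial data leave a fixed neighborhood of $0$ in $h^{m+\theta}$.*

### Previous work

Friedman [2] proved local well-posedness. Friedman and Hu [3] found the threshold for linear stability when $f$ and $g$ are affine.

The proof in [1] imports the Hölder theory of the Stokes traction problem from [2] and the linearized system from Friedman and Hu. It proves that the linearization generates an analytic semigroup, using a separate regularity lemma for tangential tractions. It then finds the eigenvalues from an inhomogeneous ODE system for vector spherical harmonics, and concludes with a center manifold theorem and an abstract instability theorem.

The center manifold can be replaced by Cui's theorem on Lie group actions [4], as in the sequel [5], or by the normal stability theorem of Prüss, Simonett and Zacher [6]. A recent quasilinear version is [7]. These theorems take parabolicity and the spectrum as hypotheses. The simplest earlier route known to me is therefore Sections 2–3 and the appendices of [1], followed by [6] and the instability theorem.

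### What is new

The theorem and the threshold are those of [1]. The contribution is the proof, which rests on two observations.

1. **The growth term can be moved to the boundary exactly.** Subtract $\nabla u$ from $v$, where $\Delta u=g(\sigma)$ and $u=0$ on the boundary. What remains is a homogeneous Stokes problem whose data vanish at equilibrium. The derivative of the Stokes operator with respect to the domain then never has to be computed, and the ODE system disappears.

2. **One estimate for harmonic functions supplies the remaining regularity.** Lemma 1 gives the Schauder theory of the Stokes problem and the bound on the lower-order part of the linearization. It also gives maximal regularity for the evolution, whose principal part becomes a transport equation after harmonic extension.

Stability and instability then each follow from one contraction.

Several ingredients are borrowed. Solving problems in a ball through harmonic functions goes back to Kelvin [8]; see also [9]. Lemma 1 is a Hardy–Littlewood type estimate, and a concrete form of the idea of Da Prato and Grisvard [10]. The dimension count in Lemma 2 imitates the classical one for the Dirichlet problem. The comparison argument and the form of the principal part in Section 5 appear in [1]. Section 7 uses the Lyapunov–Perron method, with the known equilibria in place of a center manifold as in [6].

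## 2. One estimate for harmonic functions

Let $B$ be the unit ball and $S=\partial B$. Write $\|\cdot\|_k$ for the $C^{k+\theta}$ norm on $\bar B$ or on $S$, and put $X_k=h^{k+\theta}(S)$.

We use the maximum principle, sub- and supersolutions, interior derivative estimates for harmonic functions, and the following textbook theorem [11, Theorems 6.14, 6.19, 8.34].

**(D)** *For $k\ge2$ and smooth $\beta\ge0$, the map $U\mapsto(\Delta U-\beta U,\,U|_S)$ is an isomorphism from $C^{k+\theta}(\bar B)$ onto $C^{k-2+\theta}(\bar B)\times C^{k+\theta}(S)$. Harmonic extension is bounded from $C^{k+\theta}(S)$ to $C^{k+\theta}(\bar B)$ for every $k\ge1$.*

Smooth data give smooth solutions, so (D) also holds in the spaces $h^{k+\theta}$. In these spaces polynomials are dense, and products and composition with smooth functions are smooth operations.

We identify scalar functions on $S$ with their harmonic extensions. Spherical harmonics of degree $l$ are then homogeneous harmonic polynomials, and
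$$\Lambda=x\cdot\nabla$$
multiplies them by $l$. Rational functions of $\Lambda$ act on harmonic polynomials degree by degree.

**Lemma 1.** *Let $k\ge0$, and let $U_\tau$, $0<\tau<1$, be a measurable family of harmonic functions in $B$ with $\|U_\tau\|_k\le1$. Then $W(x)=\int_0^1U_\tau(\tau x)\,d\tau$ satisfies $\|W\|_{k+1}\le C$.*

*Proof.* Let $Z$ be a derivative of $U_\tau$ of order $k$, and put $s=1-\tau$. If $|y|\le\tau$, the harmonic function $Z-Z(y)$ is bounded by $s^\theta$ on the ball of radius $s$ about $y$. Hence $|\nabla Z(y)|\le Cs^{\theta-1}$ and $|\nabla^2Z(y)|\le Cs^{\theta-2}$. So the derivatives of $W$ up to order $k+1$ are bounded, and
$$|\nabla^{k+1}W(x)-\nabla^{k+1}W(x')|\le C\int_0^1\min\{s^{\theta-1},\,|x-x'|s^{\theta-2}\}\,ds\le C|x-x'|^\theta.\qquad\square$$

For a harmonic polynomial $U$ and real $\beta$, we have $(\Lambda+1+i\beta)^{-1}U(x)=\int_0^1\tau^{i\beta}U(\tau x)\,d\tau$. By Lemma 1, this operator gains one derivative. Put
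$$D(l)=2l^2+4l+3=2\big(l+1+\tfrac{i}{\sqrt2}\big)\big(l+1-\tfrac{i}{\sqrt2}\big).$$
Then, for $k\ge0$,
$$\|(\Lambda+1)^{-1}U\|_{k+1}+\|D(\Lambda)^{-1}U\|_{k+2}\le C\|U\|_k.\tag{3}$$

It follows that every polynomial $\psi$ satisfies the usual Neumann estimate
$$\|\psi\|_k\le C\big(\|\Delta\psi\|_{k-2}+\|\partial_r\psi|_S\|_{k-1}+\|\psi\|_{k-1}\big),\qquad k\ge2.\tag{4}$$
Indeed, let $U$ be the harmonic extension of $\psi|_S$. By (D) and (3), $\|\psi-U\|_k\le C\|\Delta\psi\|_{k-2}$ and $\|U\|_k\le C\|(\partial_rU+U)|_S\|_{k-1}$.

## 3. The Stokes problem

Let $\zeta_1,\dots,\zeta_6$ be a basis of the rigid fields $x\mapsto e+e'\times x$. On a bounded $C^2$ domain $\Omega$ with boundary $\Gamma$, put $Mw=\sum_j(\int_\Omega w\cdot\zeta_j)\,\zeta_j$. The last line of (1) says that $Mv=0$.

We need to solve
$$\Delta w=\nabla q,\quad\operatorname{div}w=0\ \text{ in }\Omega,\qquad T(w,q)n=\mathbf h\ \text{ on }\Gamma,\qquad Mw=0.\tag{5}$$
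For this purpose define
$$L_\Omega(w,q)=\big(\Delta w-\nabla q,\ \operatorname{div}w,\ (T(w,q)n+Mw)|_\Gamma\big).$$

**Lemma 2.**

*(a) $L_\Omega$ is injective on $C^2(\bar\Omega)^3\times C^1(\bar\Omega)$. If $\int_\Gamma\mathbf h\cdot\zeta=0$ for all rigid $\zeta$, then (5) is equivalent to $L_\Omega(w,q)=(0,0,\mathbf h)$.*

*(b) For $k\ge2$, $L_B$ is an isomorphism*
$$h^{k+\theta}(\bar B)^3\times h^{k-1+\theta}(\bar B)\longrightarrow h^{k-2+\theta}(\bar B)^3\times h^{k-1+\theta}(\bar B)\times X_{k-1}^3 .$$

*(c) Let $Y$ be a homogeneous harmonic polynomial of degree $l\ge2$. If $(w,q)$ solves (5) in $B$ with $\mathbf h=\beta_1Yx+\beta_2\nabla Y$, then*
$$w\cdot x=\frac{l}{2(l-1)}\Big(\frac{2l+1}{D(l)}\beta_1+\beta_2\Big)Y\quad\text{on }S.$$

*Proof.* (a) Suppose $L_\Omega(w,q)=(0,0,\mathbf h)$, with $\mathbf h$ as stated. The tensor $T=T(w,q)$ is symmetric and divergence free, so $\int_\Gamma Tn\cdot\zeta=0$ for rigid $\zeta$. Taking $\zeta=Mw$ gives $\int_\Gamma|Mw|^2=0$, which proves (5). The converse is clear.

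If $\mathbf h=0$, then $\frac12\int_\Omega|\nabla w+\nabla w^{\mathsf T}|^2=\int_\Gamma Tn\cdot w=0$. So $w$ is rigid, and $Mw=0$ forces $w=0$. Then $q$ is constant and vanishes on $\Gamma$.

(b) *Polynomial data.* Let $P_d$ be the space of polynomials of degree at most $d$, where $d\ge2$. Then $L_B$ maps
$$P_d^3\times P_{d-1}\longrightarrow P_{d-2}^3\times P_{d-1}\times(P_d|_S)^3 .$$
Since $(r^2-1)P_{d-2}$ vanishes on $S$, the dimension of the target is at most that of the source. The map is injective, hence onto. Thus polynomial data have polynomial solutions.

*A formula for the pressure.* Let $(w,q)$ be polynomials with $\Delta w=\nabla q$ and $\operatorname{div}w=0$. Then $q$ is harmonic; let $q_l$ be its part of degree $l$. Put
$$\psi=x\cdot w,\qquad J=T(w,q)x=(\Lambda-1)w+\nabla\psi-qx,\qquad \mathbf h=J|_S .$$
Direct differentiation gives
$$\Delta\psi=\Lambda q,\qquad \Delta J=2\Lambda\nabla q,\qquad\operatorname{div}J=-3q.$$
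On $S$, the formula for $J$ and its normal component read
$$\partial_rw=\mathbf h+w-\nabla\psi+qx,\qquad 2(\partial_r\psi-\psi)=\mathbf h\cdot x+q.\tag{6}$$

Let $\mathbf H$ and $\nu$ be the harmonic extensions of $\mathbf h$ and $\psi|_S$. For homogeneous harmonic $Z$ of degree $j$, we have $\Delta((r^2-1)Z)=(4j+6)Z$. Uniqueness for the Dirichlet problem therefore gives
$$J=\mathbf H+(r^2-1)\sum_l\frac{l-1}{2l+1}\nabla q_l,\qquad \psi=\nu+(r^2-1)\sum_l\frac{l}{4l+6}\,q_l.\tag{7}$$
The divergence of the first identity is $-3q=\operatorname{div}\mathbf H+\sum_l\frac{2l(l-1)}{2l+1}q_l$. Equivalently,
$$q=-(2\Lambda+1)D(\Lambda)^{-1}\operatorname{div}\mathbf H.\tag{8}$$

*The estimate.* By (3) and (8), $\|q\|_{k-1}\le C\|\mathbf h\|_{k-1}$. Apply (4) with the boundary conditions (6), first to $\psi$ and then to $w$. This gives
$$\|w\|_k+\|q\|_{k-1}\le C\big(\|\mathbf h\|_{k-1}+\|w\|_{k-1}\big)\le C'\big(\|\mathbf h+Mw|_S\|_{k-1}+\|w\|_{k-1}\big).$$
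The last term can be dropped after enlarging $C'$. Otherwise there would be such solutions with $\|w\|_{k-1}=1$ and $\mathbf h+Mw|_S\to0$. By Arzelà–Ascoli, a subsequence would converge in $C^k\times C^{k-1}$ to a nonzero element of $\ker L_B$, contradicting (a).

By density of polynomials, the range of $L_B$ now contains every $(0,0,\mathbf h)$ with $\mathbf h\in X_{k-1}^3$. To remove general interior data $(F,\phi)$, use (D) to solve $\Delta w_0=F$ and $\Delta\chi=\phi-\operatorname{div}w_0$, and subtract $(w_0+\nabla\chi,\Delta\chi)$. So $L_B$ is a bounded bijection, hence an isomorphism.

(c) The data are polynomial, so the solution is too. Here
$$\mathbf H=\beta_1\Big(Yx-\frac{r^2-1}{2l+1}\nabla Y\Big)+\beta_2\nabla Y,\qquad \operatorname{div}\mathbf H=\beta_1\frac{(l+1)(2l+3)}{2l+1}Y.$$
By (8), $q=-\beta_1(l+1)(2l+3)Y/D(l)$. The second identities in (6) and (7) give, on $S$,
$$2(\Lambda-1)\nu=\mathbf h\cdot x+\frac{3q}{2l+3}=\Big(\frac{l(2l+1)}{D(l)}\beta_1+l\beta_2\Big)Y.$$
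Finally, $\nu$ has no part of degree one, because $\int_S\nu x_i=\int_B\operatorname{div}(x_iw)=\int_Bw_i=0$. $\square$

## 4. Moving the growth term to the boundary

Let $\Omega$ be a bounded $C^{m+\theta}$ domain, and let $\sigma$ and $u$ solve
$$\Delta\sigma=f(\sigma),\quad\Delta u=g(\sigma)\ \text{ in }\Omega,\qquad\sigma=1,\quad u=0\ \text{ on }\Gamma.\tag{9}$$
They are unique by the maximum principle. Put $a=\partial_nu$, and substitute
$$v=\nabla u+w,\qquad p=\gamma+\tfrac43g(\sigma)+q.$$
Then $T(v,p)=T(w,q)+\Sigma$, where
$$\Sigma=2(\nabla^2u-\Delta u\,I)-\gamma I$$
is symmetric and divergence free.

On $\Gamma$ we have $\nabla u=an$. Differentiating this tangentially shows that the tangential part of $(\nabla^2u)n$ is $\nabla_\Gamma a$, and that $\Delta u=n\cdot(\nabla^2u)n+2\kappa a$. Hence
$$\Sigma n=2\nabla_\Gamma a-(4\kappa a+\gamma)n.$$
Also $M\nabla u=0$, since $u|_\Gamma=0$ and rigid fields are divergence free. So (1) is equivalent to (9) and (5), together with
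$$\mathbf h=\big(4\kappa a-\gamma(\kappa-1)\big)n-2\nabla_\Gamma a,\qquad V_n=a+w\cdot n.\tag{10}$$

This traction $\mathbf h=-\gamma\kappa n-\Sigma n$ satisfies the condition in Lemma 2(a). Indeed, for rigid $\zeta$ we have $\int_\Gamma\Sigma n\cdot\zeta=0$ and $\int_\Gamma2\kappa n\cdot\zeta=\int_\Gamma\operatorname{div}_\Gamma\zeta=0$.

**The stationary ball.** On the ball of radius $R$, the subsolution $0$ and the supersolution $1$ give a solution $\sigma$, which is smooth, radial and positive. Then $\mathbf h$ is a constant multiple of $n$, so $w=0$. The ball is therefore stationary exactly when $a=0$, that is, when $\int g(\sigma)=0$.

The function $\sigma^R(x)=\sigma(Rx)$ solves $\Delta\sigma^R=R^2f(\sigma^R)$ in $B$. By comparison, it is continuous and strictly decreasing in $R$, and it tends to $1$ as $R\to0$. It is also at most $\sinh(\beta Rr)/(r\sinh\beta R)$, where $\beta^2=\min_{[0,1]}f'$. So the mean of $g(\sigma^R)$ decreases strictly from $g(1)>0$ to $g(0)<0$, and vanishes at exactly one radius $R_s$.

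Dividing $x$ and $v$ by $R_s$ replaces $f$ by $R_s^2f$ and $\gamma$ by $\gamma/R_s$. From now on we assume $R_s=1$. At equilibrium,
$$a=0,\qquad\kappa=1,\qquad\mathbf h=0,\qquad w=0,\qquad q=0.\tag{11}$$

**The equation for $\rho$.** For small $\rho\in X_m$, extended harmonically, $\Phi_\rho(x)=(1+\rho(x))x$ is a diffeomorphism from $\bar B$ onto $\bar\Omega_\rho$. Pulling back by $\Phi_\rho$ replaces $\nabla$ by $(\Phi_\rho')^{-\mathsf T}\nabla$. The coefficients of this operator depend smoothly on $\rho$, with values in $h^{m-1+\theta}(\bar B)$.

By (D) and the implicit function theorem, (9) is solvable for small $\rho$, and the pulled-back $\sigma,u\in h^{m+\theta}(\bar B)$ depend smoothly on $\rho$. Hence so do $n,a\in h^{m-1+\theta}(S)$ and $\kappa,\mathbf h\in h^{m-2+\theta}(S)$.

The pull-back of $L_{\Omega_\rho}$ is a smooth family of operators between the spaces of Lemma 2(b), with $k=m-1$. It is invertible at $\rho=0$, hence for small $\rho$. So the pulled-back $(w,q)$ and $(v,p)$ depend smoothly on $\rho$, with values in $h^{m-1+\theta}\times h^{m-2+\theta}$.

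At the point $\Phi_\rho(x)$, $x\in S$, the normal velocity is $\rho_t\,x\cdot n$. For small $\rho$, problem (1) is therefore equivalent to
$$\rho_t=Q(\rho):=\frac{a+w\cdot n}{x\cdot n},\tag{12}$$
where $Q$ is smooth from a ball about $0$ in $X_m$ to $X_{m-1}$. We shrink this ball so that $Q''$ is bounded on it and the pulled-back fields are Lipschitz in $\rho$. Since (11) also holds on translated unit balls, $Q(\rho_{[z]})=0$.

## 5. The linearization

Let $A=Q'(0)$. A dot denotes the derivative at $\epsilon=0$ of a pulled-back quantity along $\rho=\epsilon\eta$. Write $G\eta=\dot a$. The first variation of mean curvature is $\dot\kappa=-\eta-\frac12\Delta_S\eta$.

By (11), every derivative of a coefficient in (5), (10) and (12) multiplies zero. Thus
$$A\eta=G\eta+\dot w\cdot x,\tag{13}$$
where $(\dot w,\dot q)$ solves (5) in $B$ with traction
$$\dot{\mathbf h}=(4G\eta-\gamma\dot\kappa)x-2\nabla_SG\eta .$$

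**The operator $G$.** Let $u_s$ be the equilibrium potential. On $S$ it satisfies $\nabla u_s=0$ and $u_s''=g(1)$. By the chain rule, $\sigma_1=\dot\sigma-\eta\Lambda\sigma_s$ and $u_1=\dot u-\eta\Lambda u_s$ solve
$$\Delta\sigma_1=f'(\sigma_s)\sigma_1,\quad\Delta u_1=g'(\sigma_s)\sigma_1\ \text{ in }B,\qquad\sigma_1=-\sigma_s'(1)\eta,\quad u_1=0\ \text{ on }S,$$
and $G\eta=\partial_ru_1+g(1)\eta$ on $S$. By (D),
$$\|G\eta\|_{m-1}\le C\|\eta\|_{m-1}.\tag{14}$$

Let $\eta=Y$ be a spherical harmonic of degree $l$. Separation of variables gives $\sigma_1=-\varphi_l(r)Y(x/r)$, where
$$\varphi_l''+\frac2r\varphi_l'=\Big(\frac{l(l+1)}{r^2}+f'(\sigma_s)\Big)\varphi_l,\qquad\varphi_l(1)=\sigma_s'(1)>0.$$
Here $\varphi_l(0)=0$ for $l\ge1$, and $\varphi_0>0$ by the maximum principle in $B$. Green's formula $\int_SZ\,\partial_ru_1=\int_BZ\,\Delta u_1$, for harmonic polynomials $Z$, now yields
$$GY=b_lY,\qquad b_l=g(1)-\int_0^1g'(\sigma_s)\varphi_l\,r^{l+2}\,dr .$$

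Differentiating the radial equation for $\sigma_s$ shows that $\varphi_1=\sigma_s'$. Integration by parts then gives $b_1=3\int_0^1g(\sigma_s)r^2\,dr=0$.

The coefficient in the equation for $\varphi_l$ is positive and increases with $l$. So neither $\varphi_l$ nor $\varphi_l-\varphi_{l+1}$ can have a negative interior minimum, and $0\le\varphi_{l+1}\le\varphi_l$. Since $r^{l+2}$ decreases strictly with $l$ on $(0,1)$, we obtain
$$b_0<b_1=0<b_l\le g(1)\qquad(l\ge2).\tag{15}$$

**The eigenvalues.** Put $c=\gamma/4$. For $\eta=Y$ we have $\dot\kappa=\frac12(l-1)(l+2)Y$ and $\nabla_SY=\nabla Y-lYx$. Hence
$$\dot{\mathbf h}=2(l+2)\big(b_l-c(l-1)\big)Yx-2b_l\nabla Y.$$
For $l=0$ this is a constant multiple of $x$, and for $l=1$ it vanishes. In both cases $\dot w=0$. For $l\ge2$, apply Lemma 2(c) and the identity $(l+2)(2l+1)=D(l)+l-1$. By (13), $AY=\alpha_lY$, where $\alpha_1=0$ and, for $l\ne1$,
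$$\alpha_l=\frac{(l+1)(2l+3)\,b_l-c\,l(l+2)(2l+1)}{D(l)}=-cl+b_l+\frac{l\big(b_l-c(l-1)\big)}{D(l)}.\tag{16}$$

Define
$$\gamma_*=\max_{l\ge2}\frac{4(l+1)(2l+3)}{l(l+2)(2l+1)}\,b_l .$$
By (15), the terms are positive and tend to $0$. So the maximum exists and is positive. Moreover, $\alpha_0=b_0<0$ and $\alpha_l\to-\infty$. Consequently
$$\gamma>\gamma_*\ \Longrightarrow\ \max_{l\ne1}\alpha_l<0,\qquad\qquad\gamma<\gamma_*\ \Longrightarrow\ \max_l\alpha_l>0.\tag{17}$$

Let $\Pi$ be the $L^2(S)$ projection onto the harmonics of degree one; thus $\Pi A=A\Pi=0$. The second form of (16) says that, on harmonic polynomials,
$$A=-c\Lambda+A_0,\qquad A_0=G+\Lambda D(\Lambda)^{-1}\big(G-c(\Lambda-1)\big)+c\Pi .$$
Each factor $\Lambda$ loses one derivative and $D(\Lambda)^{-1}$ gains two. So (3) and (14) give
$$\|A_0\eta\|_{m-1}\le C\|\eta\|_{m-1}.\tag{18}$$

## 6. The linear evolution

**Lemma 3.** *For $\eta_0\in X_m$ and $F\in C([0,t_1];X_{m-1})$, the problem $\eta_t=A\eta+F$, $\eta(0)=\eta_0$ has a unique solution in $C([0,t_1];X_m)\cap C^1([0,t_1];X_{m-1})$. If $\mu>\max_l\alpha_l$, then*
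$$\sup_te^{-\mu t}\|\eta(t)\|_m\le C\Big(\|\eta_0\|_m+\sup_te^{-\mu t}\|F(t)\|_{m-1}\Big),\tag{19}$$
*with $C$ independent of $t_1$. If $\Pi\eta_0=0$ and $\Pi F=0$, it suffices that $\mu>\max_{l\ne1}\alpha_l$.*

*Proof.* Each spherical harmonic coefficient of $\eta$ solves a scalar linear ODE. This gives uniqueness.

Suppose first that $\eta_0$ and $F(t)$ are harmonic polynomials of bounded degree. Then finitely many of these ODEs give the solution. Let $\mathcal N$ be the bracket in (19), and put $\xi=e^{-\mu t}\eta$. The eigenvalues that occur lie below $\mu$ by a fixed amount. So Parseval's identity and variation of constants give
$$\sup_t\|\xi\|_{L^2(S)}\le C\mathcal N.$$

In the ball, $\xi$ solves the transport equation
$$\xi_t+c\,x\cdot\nabla\xi+c\,\xi=U:=(A_0+c-\mu)\xi+e^{-\mu t}F,$$
and $U$ is harmonic in $x$. Integration along characteristics gives
$$\xi(t,x)=e^{-ct}\eta_0(e^{-ct}x)+\int_0^te^{-cs}\,U(t-s,e^{-cs}x)\,ds .$$
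Substitute $\tau=e^{-cs}$ and apply Lemma 1, with $U_\tau=0$ for $\tau<e^{-ct}$. Together with (18), this gives
$$\sup_t\|\xi\|_m\le C\mathcal N+C\sup_t\|\xi\|_{m-1}.$$
Since $X_m$ embeds compactly in $X_{m-1}$, for every $\epsilon>0$ we have $\|\xi\|_{m-1}\le\epsilon\|\xi\|_m+C_\epsilon\|\xi\|_{L^2(S)}$. Taking $\epsilon$ small and using the $L^2$ bound proves (19).

For general data, approximate $\eta_0$ by harmonic polynomials. Approximate $F$ uniformly by piecewise linear functions of $t$ with harmonic polynomial values. In the last case of the lemma, apply $1-\Pi$ to these approximations. By (19) and the equation, the solutions converge in the stated space, and the limit satisfies (19). $\square$

## 7. Proof of the theorem

Put $N(\rho)=Q(\rho)-A\rho$. Then $N(0)=0$, and since $Q''$ is bounded,
$$\|N(\rho)-N(\tilde\rho)\|_{m-1}\le C\big(\|\rho\|_m+\|\tilde\rho\|_m\big)\|\rho-\tilde\rho\|_m.\tag{20}$$

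### Uniqueness

By (12), a solution with small initial value is $C^1$ into $X_{m-1}$ up to $t=0$. Apply (19), with a fixed large $\mu$, and (20) to the difference of two solutions with the same initial value. This gives $\delta_1>0$ such that they agree as long as both have norm at most $2\delta_1$.

By continuity, a solution that stays in $\{\|\rho\|_m\le\delta_1\}$ is the only one with its initial value. Below, we take $\delta$ so small that the solutions constructed stay in this ball.

### Stability

Let $\gamma>\gamma_*$. By (17) we can fix $\omega$ with $0<\omega<-\max_{l\ne1}\alpha_l$. Identify $z\in\mathbb R^3$ with the function $z\cdot x$ in the range of $\Pi$. The translated spheres are given by
$$\rho_{[z]}=z+E(z),\qquad E(z)(x)=\sqrt{1-|z|^2+(z\cdot x)^2}-1\quad(x\in S).$$
The map $E$ is smooth into $X_m$, with $E(0)=0$ and $E'(0)=0$. Also $\Pi E(z)=0$, because $E(z)$ is even in $x$.

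Let $\|\rho_0\|_m\le\delta$. We look for $\rho=\rho_{[z]}+\eta$, with $z$ constant and $\eta$ in the complete metric space
$$\mathcal E=\Big\{\eta\in C([0,\infty);X_m):\ |\eta|_\omega:=\sup_te^{\omega t}\|\eta(t)\|_m\le\delta\Big\}.$$
Given $\eta\in\mathcal E$, define
$$z=\Pi(\rho_0-\eta(0)),\qquad F=Q(\rho_{[z]}+\eta)-A\eta=\int_0^1\big(Q'(\rho_{[z]}+s\eta)-Q'(0)\big)\eta\,ds .$$
The last equality uses $Q(\rho_{[z]})=0$.

Let $\tilde z,\tilde F$ correspond to another $\tilde\eta\in\mathcal E$. Then $|z|,|\tilde z|\le C\delta$ and $|z-\tilde z|\le C|\eta-\tilde\eta|_\omega$. The properties of $E$, the integral formula and the bound on $Q''$ give
$$\|E(z)-E(\tilde z)\|_m+\sup_te^{\omega t}\|F-\tilde F\|_{m-1}\le C\delta\,|\eta-\tilde\eta|_\omega.\tag{21}$$
Since $F=0$ when $\eta=0$, this also shows that $F$ decays like $e^{-\omega t}$.

Let $\Psi(\eta)$ be the solution $\xi$ of
$$\xi_t=A\xi+F,\qquad\xi(0)=(1-\Pi)\rho_0-E(z)-\int_0^\infty\Pi F\,dt .$$
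Then $\Pi\xi(t)=-\int_t^\infty\Pi F$, while $(1-\Pi)\xi$ is controlled by Lemma 3 with $\mu=-\omega$. With (21), we obtain
$$|\Psi(0)|_\omega\le C\|\rho_0\|_m,\qquad|\Psi(\eta)-\Psi(\tilde\eta)|_\omega\le C\delta\,|\eta-\tilde\eta|_\omega .$$

Fix $\delta$ with $C\delta\le\frac12$, and then $\varepsilon\le\delta$ with $C\varepsilon\le\delta/2$. If $\|\rho_0\|_m<\varepsilon$, then $\Psi$ is a contraction of $\mathcal E$. Its fixed point satisfies $|\eta|_\omega\le2C\|\rho_0\|_m$.

The function $\rho=\rho_{[z]}+\eta$ solves (12) for all $t\ge0$. Its initial value is $\rho_0$, because
$$\Pi\rho(0)=z+\Pi\eta(0)=\Pi\rho_0,\qquad(1-\Pi)\rho(0)=E(z)+(1-\Pi)\eta(0)=(1-\Pi)\rho_0 .$$
This proves the bound for $\rho$ in (2), with $x_0=z$. The point $x_0$ is unique, since it is the center of the limiting sphere.

Now let $U$ be $\sigma$, $v$ or $p$, and let $k$ be $m$, $m-1$ or $m-2$ respectively. Write
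$$(U-U_{[z]})\circ\Phi_\rho=\big(U\circ\Phi_\rho-U_{[z]}\circ\Phi_{\rho_{[z]}}\big)+\big(U_{[z]}\circ\Phi_{\rho_{[z]}}-U_{[z]}\circ\Phi_\rho\big).$$
Both terms have $C^{k+\theta}$ norm at most $C\|\eta(t)\|_m$. For the first, this is the Lipschitz dependence of the pulled-back fields on $\rho$. For the second, it follows from the smoothness of $U_{[z]}$. The maps $\Phi_\rho^{-1}$ are uniformly bounded in $C^{m+\theta}$, so (2) follows. This proves (i).

### Instability

Let $\gamma<\gamma_*$. By (17), $\lambda=\max_l\alpha_l>0$. Choose a spherical harmonic $Y$ with $AY=\lambda Y$ and $\|Y\|_m=1$. For any $t_1>0$, put $y(t)=\delta e^{\lambda(t-t_1)}Y$.

Consider the set of $\eta\in C([0,t_1];X_m)$ with
$$\sup_te^{-2\lambda(t-t_1)}\|\eta(t)\|_m\le\delta/2,$$
with the metric given by this weighted norm. Map $\eta$ to the solution $\xi$ of
$$\xi_t=A\xi+N(y+\eta),\qquad\xi(0)=0.$$
By (20), $\|N(y+\eta)(t)\|_{m-1}\le C\delta^2e^{2\lambda(t-t_1)}$. Lemma 3 with $\mu=2\lambda$ shows that $\xi$ has weighted norm at most $C\delta^2$. In the same way, the map has Lipschitz constant at most $C\delta$. These constants do not depend on $t_1$.

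So for one fixed small $\delta$, the map has a fixed point $\eta$ for every $t_1$. Then $\rho=y+\eta$ solves (12) on $[0,t_1]$, and
$$\|\rho(0)\|_m=\delta e^{-\lambda t_1},\qquad\|\rho(t_1)\|_m\ge\delta/2 .$$
Letting $t_1\to\infty$ proves (ii). $\blacksquare$
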